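\documentclass[twocolumn,pra]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{The quantum ground state of atomic crystals at the onset of self-organization in optical resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Laser-driven bosons inside an optical resonator crystallize above a threshold of the pump strength. We study the quantum ground state at this threshold for a strongly repulsive one-dimensional gas, without a tight-binding or mean-field approximation for the atoms. Near one atom per wavelength the problem maps to a sine-Gordon model, whose exact energy shows that the onset is governed by the Luttinger parameter $K$. At unit filling and $1<K<4/3$, a Mott-insulating crystal branches off the uniform superfluid at a finite pump strength. Its field grows with exponent $(2-K)/(2K-2)$ in place of the Dicke value $1/2$, and its gap with exponent $1/(2K-2)$. For $4/3<K\le 3/2$ the transition is necessarily of first order. Close to unit filling we obtain the quartic Landau coefficient in closed form. It changes sign at a universal value $K_t\simeq1.26$, so that the doped gas crystallizes discontinuously for $K_t<K<3/2$. These values of $K$ do not depend on the cavity parameters and correspond to interaction strengths already reached with cold atoms.
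\end{abstract}

\maketitle

\section{Introduction}

Atoms that scatter laser light into a standing-wave cavity can be trapped by the field they generate. Above a threshold of the pump they form a grating with the period of the light~\cite{Domokos,Black}. For a weakly interacting condensate the onset is a continuous transition of the Dicke type, in which the field grows as the square root of the distance from threshold~\cite{Nagy,Baumann}.

The role of collisions in the ordered phase was analyzed by Fern\'andez-Vidal, De Chiara, Larson, and Morigi~\cite{FV}. Assuming tightly bound atoms, they derived a Bose-Hubbard model with density-dependent coefficients. They concluded that the crystal turns into a Mott insulator at a second, higher value of the pump. Self-organized insulators have since been observed in related geometries~\cite{Klinder} and simulated for trapped gases~\cite{Lin}. A tight-binding model, however, cannot describe the threshold itself, where the lattice is absent or shallow. This region matters for strongly repulsive bosons in one dimension, which are pinned by an arbitrarily weak commensurate lattice when their Luttinger parameter satisfies $K<2$~\cite{Buechler,Haller}.

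The onset is understood for free fermions, and hence for impenetrable bosons, $K=1$. At one particle per wavelength the threshold vanishes because of the Peierls instability~\cite{Fermi}, while a tricritical point appears near two particles per wavelength~\cite{Xu}. The closest study at finite repulsion is that of Rylands {\it et al.}~\cite{Rylands}, who treated a multimode cavity by means of a self-consistent sine-Gordon model. For $K<1$ they obtained a power law without threshold, as in the spin-Peierls problem~\cite{Cross}. For $K>1$, the case of bosons with contact repulsion, they proposed a similar law, based on reversing the sign of the field and replacing $K$ by $1/K$. More recently, superradiant onsets in interacting matter were classified according to whether the matter energy has a cusp, a logarithm, or an analytic expansion in the field~\cite{Hoermann}, and a singular endpoint was found for a Heisenberg chain near saturation~\cite{Chen}.

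In this article we determine the onset of self-organization in the model of Ref.~\cite{FV} for strong but finite repulsion. At unit filling the susceptibility is finite, but the next term of the energy is not analytic, so the problem lies outside the three classes just mentioned. The sign of this term is universal and changes at $K=4/3$. Below this value we find a finite threshold and continuously varying exponents, which differ from those proposed in Ref.~\cite{Rylands}. Above it we find a first-order transition. We also obtain the shape of the Mott lobe and the order of the transition of the doped gas. The results are collected in Table~\ref{tab}.

The cavity field is eliminated in Sec.~\ref{model} by operator inequalities. Section~\ref{eff} treats the atoms by bosonization and power counting. This step is a field-theoretical derivation, asymptotically exact for small lattice depth and doping, rather than a mathematical theorem. The ground state is analyzed in Sec.~\ref{results}, and conclusions are drawn in Sec.~\ref{concl}. The Appendix derives the required coefficients from the Bethe equations.

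\section{The model}\label{model}

We consider $N$ bosons of mass $m$ on a ring of length $L$, which is a multiple of the wavelength $\lambda=2\pi/k$, and we set $\hbar=1$. Without light the atoms obey the Lieb-Liniger Hamiltonian~\cite{LL}
\begin{equation}
H_0=-\frac{1}{2m}\sum_j\partial_{x_j}^2+g\sum_{i<j}\delta(x_i-x_j)\,,
\end{equation}
with $g>0$. The density is $\rho=N/L$, the filling is $n=\rho\lambda$, and the dimensionless interaction is $\gamma=mg/\rho$. The recoil energy is $E_R=k^2/2m$.

For a pump far detuned from the atomic resonance, the coherent dynamics of Ref.~\cite{FV} is generated by
\begin{equation}\label{H}
H=H_0+\Big(\omega+\frac{u}{L}{\cal Y}\Big)a^\dagger a+\frac{s}{\sqrt L}(a+a^\dagger){\cal Z}\,,
\end{equation}
where ${\cal Y}=\sum_j\cos^2kx_j$ and ${\cal Z}=\sum_j\cos kx_j$. Here $\omega=-\Delta_c$ is the cavity frequency measured from the pump, $u/L=U_0$ is the light shift per photon, and $s/\sqrt L=S_0>0$ is the scattering amplitude per atom. We assume $\omega_-\equiv\omega+\min(u,0)\rho>0$, so that $H$ is bounded below. As in Ref.~\cite{FV}, cavity losses are neglected because the detuning is much larger than the linewidth. The atom number is fixed, and $L\to\infty$ is taken first, at constant $\rho$, $u$, and $s$.

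\subsection{Elimination of the cavity field}

We use the coherent-state method of Hepp and Lieb~\cite{HL}. Let $E(\alpha)$ be the lowest eigenvalue of the atomic operator
\begin{equation}
H(\alpha)=H_0+(\omega L+u{\cal Y})|\alpha|^2+2s\,{\rm Re}(\alpha)\,{\cal Z}\,.
\end{equation}
A coherent state $|\alpha\rangle$ of amplitude $\sqrt L\alpha$ gives the upper bound $E(\alpha)$ on the ground-state energy $E_0$ of $H$. Writing $a^\dagger a=aa^\dagger-1$, we also have
\begin{equation}
H=\frac L\pi\int d^2\alpha\,|\alpha\rangle\langle\alpha|\otimes\Big[H(\alpha)-\omega-\frac uL{\cal Y}\Big]\,.
\end{equation}
The projectors are positive and resolve the identity, so
\begin{equation}\label{bounds}
\min_\alpha E(\alpha)-\omega-|u|\rho\le E_0\le\min_\alpha E(\alpha)\,.
\end{equation}
The two bounds differ by a quantity independent of $L$. Since $\omega_->0$, the minimum is attained at real $\alpha$.

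With $V=-2s\alpha$, the energy per unit length is therefore the minimum of
\begin{equation}\label{f}
f(V)=\frac{\tilde\omega}{4s^2}V^2+e(V)\,,\qquad\tilde\omega=\omega+\frac{u\rho}{2}\,.
\end{equation}
Here $e(V)$ is the exact ground-state energy density of the interacting gas in the potential
\begin{equation}\label{pot}
-V\cos kx+\frac{uV^2}{8s^2}\cos2kx\,.
\end{equation}
Because $E_0$ is concave in $\omega$, its derivative converges as well. The photon density $\langle a^\dagger a\rangle/L$ thus tends to $V^2/4s^2$ whenever the minimizing $|V|$ is unique.

\subsection{Threshold and order of the transition}\label{order}

A translation by $\lambda/2$ reverses ${\cal Z}$ and leaves ${\cal Y}$ unchanged. Hence $f(V)=f(-V)$. For the same reason $E(\alpha)$ is even in $s$. It is also concave in $s$, so it does not increase with the pump. The uniform gas, $V=0$, is consequently the ground state up to a threshold $s_c$ and not beyond it. From $f(V)-f(0)\ge\omega_-V^2/4s^2-\rho|V|$ we see that every minimizer satisfies
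\begin{equation}\label{apriori}
|V|\le4s^2\rho/\omega_-\,.
\end{equation}

For a weak potential, $e(V)=e(0)-\chi V^2/2+o(V^2)$. The susceptibility is an integral of the connected imaginary-time density correlation,
\begin{equation}\label{chi}
\chi=\frac12\int dx\,d\tau\,\cos(kx)\,\langle\rho(x,\tau)\rho(0,0)\rangle_c\,.
\end{equation}
We show below that it is finite. For small $s$, the gain of order $V^2$ then cannot pay for the first term of Eq.~(\ref{f}) anywhere in the range~(\ref{apriori}), so $s_c>0$. The coefficient of $V^2$ in $f$ is
\begin{equation}\label{r}
r=\frac\chi2\Big(\frac{s_*^2}{s^2}-1\Big)\,,\qquad s_*^2=\frac{\tilde\omega}{2\chi}\,,
\end{equation}
and the uniform gas becomes locally unstable at $s_*\ge s_c$.

This gives a sufficient condition for a first-order transition. Suppose that at $s=s_*$ one has $f(V)<f(0)$ for some $V$, however small. The same holds at a slightly weaker pump, so $s_c<s_*$. Near $s_c$ we then have $r>0$, and $V=0$ is the only minimizer in a fixed neighborhood of the origin. The photon density must therefore jump at $s_c$. This conclusion requires no knowledge of $e(V)$ at finite depth.

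\section{Effective dynamics in a shallow cavity potential}\label{eff}

\subsection{Derivation of the low-energy Hamiltonian}

We write $\rho=1/\lambda+\delta$ with small doping $\delta$. At low energy the gas is a Luttinger liquid~\cite{Haldane,Giamarchi}. Its parameter $K>1$ and its sound velocity $v=\pi/(m\lambda K)$ are taken at density $1/\lambda$. The density operator is
\begin{equation}\label{dens}
\rho(x)=\frac1\lambda+\frac{\partial_x\phi}{\pi}+2C\cos(kx+2\phi)+\dots\,,
\end{equation}
with the normalization $\langle e^{2i\phi(x,\tau)}e^{-2i\phi(0,0)}\rangle=(x^2+v^2\tau^2)^{-K}$. The amplitude $C>0$ is known from the Bethe ansatz~\cite{Shashi} and tends to $1/2\pi$ for $\gamma\to\infty$.

At $\delta=0$ the oscillating term of Eq.~(\ref{dens}) contributes $(\pi C^2/v)\int d\ell\,\ell^{1-2K}$ to Eq.~(\ref{chi}), where $\ell^2=x^2+v^2\tau^2$ and $\ell\gtrsim\lambda$. The integral converges for every $K>1$. From now on $\chi$, $r$, and $s_*$ refer to $\delta=0$. For $\gamma\gg1$ one has $K-1\simeq4/\gamma$ and this contribution dominates, so that
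\begin{equation}\label{large}
\chi\simeq\frac{\gamma}{32\pi v}\,,\qquad\rho s_*^2\simeq\frac{8E_R\tilde\omega}{\gamma}\,.
\end{equation}
A solution without threshold, like the one proposed for $K>1$ in Ref.~\cite{Rylands}, thus does not occur in this model. Reversing the sign of the field cannot produce one, because $f$ is even.

Inserting Eq.~(\ref{dens}) into the potential energy gives the sine-Gordon Hamiltonian~\cite{Buechler}
\begin{align}
H_{\rm sG}=\int dx\,\Big\{&\frac{v}{2\pi}\Big[K(\partial_x\theta)^2+\frac{(\partial_x\phi)^2}{K}\Big]\nonumber\\
&-CV\cos2\phi\Big\}\,,\label{sG}
\end{align}
where $\theta$ is the superfluid phase and $\langle\partial_x\phi\rangle=\pi\delta$. For $K<2$ we define
\begin{equation}
y=2-K\,,\qquad\xi=K/y\,.
\end{equation}
The cosine opens a gap $M\propto|V|^{1/y}$. We denote by ${\cal E}(M,\delta)$ the cutoff-independent part of the energy density of $H_{\rm sG}$. It is homogeneous of degree two in $M$ and $\delta$.

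We must also account for the terms omitted from Eq.~(\ref{sG}). Eliminating the short-wavelength modes produces local operators whose coefficients are power series in $V$. Momentum conservation allows $\cos(2j\phi)$ only at order $V^j$ and higher, and the translation by $\lambda/2$ fixes the parity of the power. We count orders in a small scale $\Lambda$, with $M\sim v|\delta|\sim\Lambda$ and $V\sim\Lambda^y$, so that ${\cal E}\sim\Lambda^2$. Apart from the constant $-\chi V^2/2$, the leading omitted terms contribute, up to logarithms,
\begin{equation}\label{count}
\begin{array}{ll}
V^4:&\Lambda^{4y}\,,\\
V^2\partial_x\phi:&\Lambda^{1+2y}\,,\\
V^2(\partial_x\phi)^2,\ V^2(\partial_x\theta)^2,\ V^3\cos2\phi:&\Lambda^{2+2y}\,,\\
(\partial_x\phi)^3,\ \partial_x\phi\,(\partial_x\theta)^2:&\Lambda^3\,,\\
V^2\cos4\phi:&\Lambda^{2y+4K}\,.
\end{array}
\end{equation}
For $1<K<3/2$ we have $1/2<y<1$, and all of them are small compared with $\Lambda^2$. Therefore
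\begin{equation}\label{master}
f=e_0+\mu_0\delta+rV^2+{\cal E}(M,\delta)+o(\Lambda^2)\,,
\end{equation}
where $e_0$ and $\mu_0$ are the energy density and the chemical potential of the uniform gas at $n=1$. The second harmonic in Eq.~(\ref{pot}) changes only the coefficients of the terms in Eq.~(\ref{count}). The results below thus hold for either sign of $u$.

\subsection{Energy of the sine-Gordon model}

The vacuum energy and the relation between gap and coupling are known exactly~\cite{DdV,Zam}:
\begin{align}
{\cal E}(M,0)&=-\frac{M^2}{4v}\tan\frac{\pi\xi}{2}\,,\label{vac}\\
\frac{C|V|}{2v}&=\frac{\Gamma(\frac K2)}{\pi\Gamma(1-\frac K2)}
\left[\frac{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{2\,\Gamma(\frac\xi2)}\frac Mv\right]^{y}.\label{mass}
\end{align}
The Appendix recovers both formulas directly in the range $K>1$ needed here.

Additional atoms or holes enter as solitons of energy $M$, which behave as free fermions when dilute~\cite{Haldane82}. For $v|\delta|\ll M$,
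\begin{equation}\label{dilute}
{\cal E}(M,\delta)={\cal E}(M,0)+M|\delta|+O(v^2|\delta|^3/M)\,.
\end{equation}
In the opposite limit the energy is a power series in $V^2$. The Appendix gives
\begin{equation}\label{dense}
{\cal E}=\frac{\pi v\delta^2}{2K}\Big[1+X+\frac{(K-1)^2}{2}(1-Q)X^2+\dots\Big]\,,
\end{equation}
where
\begin{equation}\label{X}
X=\frac{\pi^2K\,\Gamma(2-K)}{2(K-1)\Gamma(K)}\Big(\frac{CV}{v}\Big)^2|\pi\delta|^{2K-4}
\end{equation}
and
\begin{align}
Q(K)={}&\frac{K-1}{4}\,\frac{\Gamma(\frac32-K)\,\Gamma(1+K)}{\Gamma(K-\frac12)\,\Gamma(2-K)}\nonumber\\
&\times\left[\frac{\Gamma(\frac{1+K}2)\,\Gamma(1-\frac K2)}{\Gamma(\frac{3-K}2)\,\Gamma(1+\frac K2)}\right]^2.\label{Q}
\end{align}

\section{Incompressible and superfluid crystals at threshold}\label{results}

We begin with one atom per wavelength. Equation~(\ref{mass}) has the form $M^2=D|V|^{1+\xi}$ with $D>0$. For $1<K<3/2$, Eqs.~(\ref{master}) and~(\ref{vac}) give
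\begin{align}
f(V)-f(0)&=rV^2+A|V|^{1+\xi}\,[1+o(1)]\,,\label{landau}\\
A&=-\frac{D}{4v}\tan\frac{\pi\xi}{2}\,.
\end{align}
The power $1+\xi$ lies between two and four, so this term takes the place of the quartic term of Landau theory. Its sign is that of $-\tan(\pi\xi/2)$ and changes at $\xi=2$, that is, at $K=4/3$. This is the point where the sine-Gordon model is supersymmetric~\cite{BL} and its vacuum energy vanishes.

For $1<K<4/3$ we have $A>0$. A stable ordered solution branches off at $s_*$, with $|V|^{\xi-1}=y|r|/A$. Thus
\begin{align}
|V|&\propto(s-s_*)^\beta\,,\qquad\beta=\frac{2-K}{2K-2}\,,\label{beta}\\
M&\propto(s-s_*)^{1/(2K-2)}\,.\label{gap}
\end{align}
The exponent $\beta$ is larger than one throughout this range. Its divergence for $K\to1$, together with the vanishing of the threshold in Eq.~(\ref{large}), connects these laws to the essential singularity of the Peierls transition.

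This branch is the ground state unless a minimum at finite depth preempts it. For $\gamma\gg1$ there is no such minimum. Near threshold, Eqs.~(\ref{apriori}) and~(\ref{large}) confine every minimizer to $|V|=O(E_R/\gamma)$, where the expansion applies. There the positive term $A|V|^{1+\xi}\simeq\gamma V^2|V/E_R|^{8/\gamma}/(64\pi v)$ dominates the fourth-order terms. For the remaining part of the range $K<4/3$ we establish local stability only.

The crystal on this branch is incompressible as soon as it forms. Minimizing Eq.~(\ref{master}) with the help of Eq.~(\ref{dilute}) gives
\begin{equation}\label{cusp}
\min_Vf=f|_{\delta=0}+\mu_0\delta+M|\delta|-\frac{(M')^2}{2f''}\delta^2+\dots\,,
\end{equation}
where primes denote derivatives with respect to $V$ at the undoped minimum. The chemical potential jumps at $n=1$ between
\begin{equation}
\mu_\pm=\mu_0\pm M\,,
\end{equation}
up to a common shift of order $V^2\ll M$. With Eq.~(\ref{gap}), these are the boundaries of the first Mott lobe. Its tip lies at the self-organization threshold, and no superfluid crystal intervenes.

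The last term of Eq.~(\ref{cusp}) describes the response of the lattice to doping. Using $M'=M/(yV)$ and $f''=(\xi^2-1){\cal E}(M,0)/V^2$, we find on both edges of the lobe
\begin{equation}
\frac{\partial\mu}{\partial\rho}=\frac{v}{K-1}\cot\frac{\pi\xi}{2}<0\,.
\end{equation}
The doped crystal has a negative compressibility of universal magnitude. It does not phase separate, because all atoms see the same field $V$, and at fixed $V$ the energy is convex in the density.

For $4/3<K<3/2$ we have $A<0$. At $r=0$, Eq.~(\ref{landau}) gives $f(V)<f(0)$ for all small $V\ne0$. By the criterion of Sec.~\ref{order}, the transition is of first order: the photon density jumps at a pump strength $s_c<s_*$. For $u=0$ the state reached in the jump is a gas at unit filling in a sinusoidal lattice, which quantum Monte Carlo studies find to be insulating whenever $K<2$~\cite{QMC}.

The first-order region includes $K=3/2$ and extends beyond it. Near this value, $\xi=3$, the analytic term $bV^4$ of Eq.~(\ref{count}) must be kept. At $\delta=0$ the other terms listed there remain negligible. The coefficient $A\simeq D/[2\pi v(\xi-3)]$ has a pole, whereas $e(V)$ is continuous in the interaction strength. As at any such resonance of exponents~\cite{Wegner}, the pole must cancel against that of $b$, so
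\begin{equation}\label{b}
b=-\frac{D}{2\pi v(\xi-3)}+O(1)\,.
\end{equation}
At $K=3/2$ the two terms combine to give
\begin{equation}
f(V)-f(0)=rV^2-\frac{DV^4}{2\pi v}\ln\frac{E_R}{|V|}+O(V^4)\,.
\end{equation}
Slightly above $K=3/2$ the quartic term dominates and, by Eq.~(\ref{b}), is negative. The criterion applies in both cases. The transition at unit filling is therefore of first order for
\begin{equation}\label{window}
4/3<K<K_*\,,\qquad\text{with some }K_*>3/2\,.
\end{equation}
The value of $K_*$, the size of the jump, and the order exactly at $K=4/3$ depend on microscopic quantities that we have not determined.

We now fix a small doping $\delta\neq0$ and take $1<K<3/2$. The ordered state is then a gapless liquid of solitons, which is superfluid in the one-dimensional sense~\cite{Haldane82,Giamarchi}. Equation~(\ref{dense}) yields an ordinary Landau expansion. The susceptibility is
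\begin{equation}\label{chid}
\chi(\delta)\simeq\chi-\frac{\pi C^2\,\Gamma(2-K)}{2v(K-1)\Gamma(K)}\,|\pi\delta|^{2K-2}\,,
\end{equation}
so the instability line $s^2=\tilde\omega/2\chi(\delta)$ has a cusp-shaped minimum at $n=1$. The coefficient of $V^4$ is
\begin{equation}\label{bd}
b(\delta)\simeq\frac{\pi^3KC^4}{16v^3}\,\frac{\Gamma(2-K)^2}{\Gamma(K)^2}\,
\frac{1-Q(K)}{|\pi\delta|^{6-4K}}\,.
\end{equation}
The terms in Eq.~(\ref{count}) add contributions of order $1$ and $|\delta|^{4K-5}$, which are negligible for $\delta\to0$. The sign of $b(\delta)$ is thus the universal sign of $1-Q$.

The function $Q$ tends to zero at $K=1$ and diverges at $K=3/2$. In terms of the digamma function $\psi$,
\begin{align}
\frac{d\ln Q}{dK}={}&\frac1{K-1}+\big[\psi(2-K)-\psi(\tfrac32-K)\big]\nonumber\\
&+\big[\psi(1+K)-\psi(1+\tfrac K2)\big]\nonumber\\
&+\big[\psi(\tfrac{1+K}2)-\psi(K-\tfrac12)\big]\nonumber\\
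&+\big[\psi(\tfrac{3-K}2)-\psi(1-\tfrac K2)\big]\,.
\end{align}
Each bracket is positive, since $\psi$ increases on the positive axis. Hence $Q=1$ has exactly one solution $K_t$ in this interval. From $Q(1.26)\simeq0.99$ and $Q(1.27)\simeq1.10$,
\begin{equation}
K_t\simeq1.26\,.
\end{equation}
For $K<K_t$ a superfluid crystal branches off with exponent $1/2$. For $K_t<K<3/2$ the criterion of Sec.~\ref{order} shows that the transition is of first order at every sufficiently small nonzero doping. In particular, for $K_t<K<4/3$ the continuous onset at unit filling is destroyed by arbitrarily weak doping. The constraint of fixed atom number is essential here. At fixed chemical potential, Eq.~(\ref{Phi2}) shows that $1-Q$ is replaced by $-(1+Q)$, which is negative in the whole interval.

\begin{table}[t]
\caption{Onset of self-organization at fixed atom number. An exponent $\beta$ refers to the stable branch that leaves the uniform gas continuously. This branch is a Mott insulator for $n=1$ and a superfluid otherwise. The values of $\gamma$ are approximate.}
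\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$K$ & $\gamma$ & $n=1$ & $0<|n-1|\ll1$\\
\hline
$(1,K_t)$ & $>16$ & $\beta=\frac{2-K}{2K-2}$ & $\beta=\frac12$\\[2pt]
$(K_t,\frac43)$ & $12$--$16$ & $\beta=\frac{2-K}{2K-2}$ & first order\\[2pt]
$(\frac43,\frac32)$ & $8$--$12$ & first order & first order
\end{tabular}
\end{ruledtabular}
\end{table}

The other integer fillings and weaker interactions are described by ordinary Landau theory. At filling $n$ the operator $\cos2\phi$ first appears at order $V^n$, so generically $M\propto|V|^{n/y}$ for $K<2$. The singular energy is then smaller than $V^4$ if $n\ge2$, or if $n=1$ and $K>3/2$. Wherever the quartic coefficient is positive in these cases, the field grows with exponent $1/2$ and the lobe opens as $(s-s_*)^{n/(4-2K)}$, with $K$ and $s_*$ taken at that filling. For $K>2$, that is $\gamma\lesssim3.5$~\cite{Buechler}, the cosine is irrelevant and a continuous onset leads to a superfluid crystal. The two separate thresholds found in Ref.~\cite{FV} belong to this last regime.

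We close with the parameters needed to observe these effects. The strong-coupling expansion of the Luttinger parameter~\cite{Rist} can be written as
\begin{equation}
K=\Big(1+\frac2\gamma\Big)^2\Big[1+\frac{32\pi^2}{3(\gamma+2)^3}+O(\gamma^{-5})\Big]^{-1/2}.
\end{equation}
It places $K=3/2$, $4/3$, and $K_t$ at $\gamma\approx8$, $12$, and $16$. For a tube with transverse oscillator length $a_\perp=(m\omega_\perp)^{-1/2}$ and scattering length $a_s$, unit filling gives $\gamma\simeq2a_s\lambda/[a_\perp^2(1-1.03\,a_s/a_\perp)]$~\cite{Olshanii}. For $^{87}$Rb, with $a_s=5.3$~nm and $\lambda=780$~nm, $\gamma$ runs from about $8.5$ to $18$ as $\omega_\perp/2\pi$ goes from $100$ to $200$~kHz. With cesium this range has been reached by Feshbach tuning~\cite{Haller}. The power laws require a uniform density, a length large compared with $v/M$, and a temperature small compared with $M$.

\section{Conclusions}\label{concl}

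The self-organization of one-dimensional bosons is continuous both for a weakly interacting condensate and, at unit filling, for impenetrable atoms. We have shown that these two limits are separated by a region of first-order transitions, which contains the interval $4/3<K\le3/2$. On its strongly repulsive side a Mott crystal branches off the uniform superfluid at a finite pump strength, with exponents that vary with the interaction. Close to unit filling the first-order region extends down to $K_t\simeq1.26$.

The light leaving the cavity gives direct access to these predictions. Its intensity grows as $(s-s_*)^{(2-K)/(K-1)}$ on the continuous branch and jumps in the first-order region. The gap can be measured independently by modulation spectroscopy, as in Ref.~\cite{Haller}.

The argument uses only a Luttinger liquid and a classical, spatially uniform amplitude that couples to its first density harmonic. The values $4/3$ and $K_t$ should therefore also govern attractive spinless fermions in a cavity. Locating $K_*$, and excluding a preempting jump for all $K<4/3$, requires the function $e(V)$ at finite depth. By Eq.~(\ref{bounds}), a calculation for the gas in a static lattice would settle both questions.

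\appendix

\section{Coefficients from the Bethe ansatz}

We set $v=1$ and $\delta>0$, and define $\Omega(h)=\min_\delta[{\cal E}(M,\delta)-h\delta]$. For $h>M$ the solitons fill an interval of rapidities $|\vartheta|\le B$. Their dressed energy $\varepsilon$ is even, vanishes at $\pm B$, and obeys~\cite{Haldane82,Zam}
\begin{align}
&\int_{-B}^Bd\vartheta'\,{\cal K}(\vartheta-\vartheta')\,\varepsilon(\vartheta')=h-M\cosh\vartheta\,,\label{BA}\\
&\Omega(h)-{\cal E}(M,0)=-\frac M{2\pi}\int_{-B}^Bd\vartheta\,\varepsilon(\vartheta)\cosh\vartheta\,.\label{Om}
\end{align}
The kernel has the transform
\begin{equation}
\hat{\cal K}(z)=\int d\vartheta\,{\cal K}(\vartheta)e^{z\vartheta}
=\frac{\sin(\pi z/y)}{2\cos\frac{\pi z}2\,\sin\frac{\pi\xi z}2}\,.
\end{equation}
We solve these equations by the Wiener-Hopf method, following Ref.~\cite{Zam}, and then pass to fixed density. We take $y$ irrational. The final formulas extend by continuity to all $1/2<y<1$.

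The kernel factorizes as $1/\hat{\cal K}(z)=G(z)G(-z)$, with
\begin{equation}
G(z)=\sqrt{\pi K}\,\frac{\Gamma(1+z/y)\,e^{-cz}}{\Gamma(\frac{1+z}2)\,\Gamma(1+\frac{\xi z}2)}
\end{equation}
and $2c=(1+\xi)\ln(1+\xi)-\xi\ln\xi$. For ${\rm Re}\,z\ge0$ the function $G$ is analytic and nonzero, with $G(0)=\sqrt K$ and $G(\infty)=1$. The ratio $R(z)=G(-z)/G(z)$ vanishes at $z=1$, where
\begin{equation}\label{Rp}
G(1)^2R'(1)=(1/\hat{\cal K})'(1)=-\pi\tan\frac{\pi\xi}2\,.
\end{equation}
Its poles in the right half-plane lie at $z=jy$, $j=1,2,\dots$, with bounded residues
\begin{align}
R_j&=-\frac{y\sin(\pi jy)}{\pi G(jy)^2}\nonumber\\
&=\frac{(-1)^jy\,e^{2cjy}}{j!\,(j-1)!}\,
\frac{\Gamma(\frac{1+jy}2)\,\Gamma(1+\frac{jK}2)}{\Gamma(\frac{1-jy}2)\,\Gamma(1-\frac{jK}2)}\,.\label{Rj}
\end{align}

Let $I(\vartheta)$ be the left side of Eq.~(\ref{BA}) for arbitrary real $\vartheta$. We define $\hat\varepsilon(z)=\int_{-B}^Bd\vartheta\,\varepsilon(\vartheta)e^{z(\vartheta-B)}$ and
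\begin{align}
\frac{W(z)}{G(z)}={}&-\frac hz+\frac M2\Big(\frac{e^B}{z-1}+\frac{e^{-B}}{z+1}\Big)\nonumber\\
&+\int_B^\infty d\vartheta\,I(\vartheta)\,e^{-z(\vartheta-B)}\,.
\end{align}
Transforming $I$ on the whole line and using Eq.~(\ref{BA}) gives
\begin{equation}\label{WH}
\frac{\hat\varepsilon(z)}{G(z)}=W(-z)+e^{-2zB}R(z)W(z)\,.
\end{equation}
For ${\rm Re}\,z\ge0$ the function $W$ has poles only at $z=0$ and $z=1$, with residues $-\sqrt Kh$ and ${\cal M}=G(1)Me^B/2$. The left side of Eq.~(\ref{WH}) is analytic there. The poles of $W(-z)$ must therefore cancel those of the last term, in which the pole at $z=1$ is removed by the zero of $R$. Since $W$ vanishes at infinity,
\begin{equation}
W(z)=-\frac{\sqrt Kh}{z}+\frac{\cal M}{z-1}+\sum_{j\ge1}\frac{q^jR_jW(jy)}{z+jy}\,,
\end{equation}
where $q=e^{-2yB}=[G(1)M/2{\cal M}]^{2y}$.

The condition $\varepsilon(B)=0$ means that $z\hat\varepsilon(z)\to0$ for $z\to+\infty$, so the residues of $W$ sum to zero. With $t_j=jy\,q^jR_jW(jy)/{\cal M}$ we obtain
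\begin{align}
t_j&=q^jR_j\Big[\frac1{jy-1}-\sum_l\frac{t_l}{(j+l)y}\Big]\,,\label{t}\\
\sqrt Kh&={\cal M}\Big[1+\sum_j\frac{t_j}{jy}\Big]\,.\label{h}
\end{align}
For small $q$ these equations are solved by iteration. The integral in Eq.~(\ref{Om}) equals $e^B\hat\varepsilon(1)$. Evaluating it with Eqs.~(\ref{WH}) and~(\ref{Rp}) gives
\begin{align}
\Omega(h)&=-\frac{Kh^2}{2\pi}\Phi+\Big[{\cal E}(M,0)+\frac{M^2}4\tan\frac{\pi\xi}2\Big]\,,\label{Om2}\\
\Phi&=\frac{1+2\sum_jt_j/(jy-1)}{\big[1+\sum_jt_j/(jy)\big]^2}\,.\label{Phi}
\end{align}

The function $\Phi$ is a power series in $(M/h)^{2y}\propto V^2$. So is $\Omega$, because at nonzero doping the cosine in Eq.~(\ref{sG}) oscillates in space and perturbation theory is infrared finite. The bracket in Eq.~(\ref{Om2}) is proportional to $|V|^{2/y}$, which is not such a power, so it must vanish. This is Eq.~(\ref{vac}). For the same reason, terms analytic in $V$, such as those generated at short distances, cannot alter its coefficient.

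To expand $\Phi$ we set
\begin{equation}
\zeta=\frac{R_1}{y-1}\Big[\frac{G(1)M}{2\sqrt Kh}\Big]^{2y},\quad
Q=\frac{y(1-y)^2R_2}{2(2y-1)^2R_1^2}\,.
\end{equation}
With the residues~(\ref{Rj}), this $Q$ is the function in Eq.~(\ref{Q}). Equation~(\ref{h}) gives $qR_1=(y-1)\zeta[1+2t_1+O(\zeta^2)]$. Up to terms of third order, Eq.~(\ref{t}) then yields
\begin{equation}
t_1=\zeta+\frac{3y+1}{2y}\zeta^2\,,\qquad t_2=\frac{2(2y-1)}{y}Q\zeta^2\,.
\end{equation}
To the same order, Eq.~(\ref{Phi}) reads
\begin{align}
\Phi&=1-\frac{2t_1}{y(1-y)}+\frac{t_2}{y(2y-1)}+\frac{(y+3)\,t_1^2}{y^2(1-y)}\nonumber\\
&=1-X_h+\frac{(1-y)^2}2(1+Q)X_h^2\,,\label{Phi2}
\end{align}
where $X_h=2\zeta/[y(1-y)]$. Explicitly,
\begin{align}
X_h={}&\frac{2\,\Gamma(\frac{3-K}2)\,\Gamma(1+\frac K2)}{(K-1)^2\,\Gamma(\frac{K-1}2)\,\Gamma(1-\frac K2)}\nonumber\\
&\times\left[\frac{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{\Gamma(\frac\xi2)}\frac{M}{Kh}\right]^{2y}.\label{Xh}
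\end{align}

The energy at fixed density is ${\cal E}=\max_h[h\delta+\Omega(h)]$. We write $h=(1+\eta)\pi\delta/K$ and let $X$ be the value of $X_h$ at $\eta=0$. To second order in $X$,
\begin{align}
\frac{2K{\cal E}}{\pi\delta^2}={}&1+X-\frac{(1-y)^2}2(1+Q)X^2\nonumber\\
&+\max_\eta\big[2(1-y)X\eta-\eta^2\big]\,.
\end{align}
The maximum equals $(1-y)^2X^2$. Since $1-y=K-1$, this is Eq.~(\ref{dense}).

The term linear in $X$ also follows from second-order perturbation theory in Eq.~(\ref{sG}). After subtracting its value at $\delta=0$, which is contained in $\chi$, it is
\begin{align}
&\frac{C^2V^2}{4}\int dx\,d\tau\,\frac{1-\cos(2\pi\delta x)}{(x^2+\tau^2)^K}\nonumber\\
&\qquad=\frac{\pi C^2V^2\,\Gamma(2-K)}{4(K-1)\Gamma(K)}\,(\pi\delta)^{2K-2}\,.
\end{align}
The integral converges for $1<K<2$ and gives Eq.~(\ref{X}). Equating Eqs.~(\ref{X}) and~(\ref{Xh}) at $Kh=\pi\delta$, and using the duplication formula of the Gamma function, reproduces Eq.~(\ref{mass}).

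As a check of the quartic term, consider $K\to1$, where $Q\to0$, $C=1/2\pi$, and $M=|V|/2$. Equation~(\ref{bd}) then gives $M^4/(16\pi^3\delta^2)$. This is the $M^4$ term of the free-fermion energy $-\pi^{-1}\int_{\pi\delta}^\infty dp\,\sqrt{p^2+M^2}$.

\begin{thebibliography}{99}
\bibitem{Domokos} P. Domokos and H. Ritsch, Phys. Rev. Lett. {\bf 89}, 253003 (2002).
\bibitem{Black} A. T. Black, H. W. Chan, and V. Vuleti\'c, Phys. Rev. Lett. {\bf 91}, 203001 (2003).
\bibitem{Nagy} D. Nagy, G. Szirmai, and P. Domokos, Eur. Phys. J. D {\bf 48}, 127 (2008).
\bibitem{Baumann} K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature {\bf 464}, 1301 (2010).
\bibitem{FV} S. Fern\'andez-Vidal, G. De Chiara, J. Larson, and G. Morigi, Phys. Rev. A {\bf 81}, 043407 (2010); arXiv:1001.4827.
\bibitem{Klinder} J. Klinder {\it et al.}, Phys. Rev. Lett. {\bf 115}, 230403 (2015); R. Landig {\it et al.}, Nature {\bf 532}, 476 (2016).
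\bibitem{Lin} R. Lin {\it et al.}, Phys. Rev. A {\bf 100}, 013611 (2019); SciPost Phys. {\bf 11}, 030 (2021).
\bibitem{Buechler} H. P. B\"uchler, G. Blatter, and W. Zwerger, Phys. Rev. Lett. {\bf 90}, 130401 (2003).
\bibitem{Haller} E. Haller {\it et al.}, Nature {\bf 466}, 597 (2010).
\bibitem{Fermi} F. Piazza and P. Strack, Phys. Rev. Lett. {\bf 112}, 143003 (2014); Y. Chen, Z. Yu, and H. Zhai, {\it ibid.} {\bf 112}, 143004 (2014). For two dimensions see J. Keeling, M. J. Bhaseen, and B. D. Simons, {\it ibid.} {\bf 112}, 143002 (2014).
\bibitem{Xu} Y. Xu, F.-X. Sun, and Q. He, arXiv:2508.05273.
\bibitem{Rylands} C. Rylands, Y. Guo, B. L. Lev, J. Keeling, and V. Galitski, Phys. Rev. Lett. {\bf 125}, 010404 (2020).
\bibitem{Cross} M. C. Cross and D. S. Fisher, Phys. Rev. B {\bf 19}, 402 (1979).
\bibitem{Hoermann} M. H\"ormann, arXiv:2606.26081.
\bibitem{Chen} X. Chen, Y. Wang, and J. Wu, arXiv:2611.35856.
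\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{HL} K. Hepp and E. H. Lieb, Phys. Rev. A {\bf 8}, 2517 (1973). For interacting matter see also J. Rom\'an-Roche and D. Zueco, SciPost Phys. Lect. Notes 50 (2022).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 47}, 1840 (1981).
\bibitem{Giamarchi} T. Giamarchi, {\it Quantum Physics in One Dimension} (Oxford University Press, Oxford, 2003).
\bibitem{Shashi} A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, Phys. Rev. B {\bf 85}, 155136 (2012).
\bibitem{DdV} C. Destri and H. J. de Vega, Nucl. Phys. B {\bf 358}, 251 (1991).
\bibitem{Zam} Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125 (1995).
\bibitem{Haldane82} F. D. M. Haldane, J. Phys. A {\bf 15}, 507 (1982); see also E. Papa and A. M. Tsvelik, arXiv:cond-mat/0006422.
\bibitem{BL} D. Bernard and A. LeClair, Phys. Lett. B {\bf 247}, 309 (1990).
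\bibitem{QMC} G. Bo\'eris {\it et al.}, Phys. Rev. A {\bf 93}, 011601(R) (2016); G. E. Astrakharchik, K. V. Krutitsky, M. Lewenstein, and F. Mazzanti, {\it ibid.} {\bf 93}, 021605(R) (2016).
\bibitem{Wegner} F. J. Wegner, Phys. Rev. B {\bf 5}, 4529 (1972).
\bibitem{Rist} Z. Ristivojevic, Phys. Rev. Lett. {\bf 113}, 015301 (2014).
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. {\bf 81}, 938 (1998).
\end{thebibliography}

\end{document}
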